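\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\DeclareMathOperator{\Art}{Art}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{A short proof of the splitting theorem for triangle Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jankiewicz's theorem that the Artin group $\Art_{MNP}$ with $M\leq N\leq P$ is an amalgamated product or an HNN extension of finite rank free groups whenever $M\geq 3$ or $N\geq 4$. Injectivity of the edge group is read off from a graph with three vertices, in the same way for all parities of the labels.
\end{abstract}

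\maketitle

Write $(a,b)_M$ for the word formed by the first $M$ letters of $abab\cdots$. Three integers $M,N,P\geq 2$, called \emph{labels}, determine the \emph{triangle Artin group}
\[
\Art_{MNP}=\langle a,b,c\mid (a,b)_M=(b,a)_M,\ (b,c)_N=(c,b)_N,\ (c,a)_P=(a,c)_P\rangle .
\]
Permuting the labels does not change its isomorphism type. We give a simpler proof of the following theorem, in which $F_r$ denotes the free group of rank $r$.

\begin{thmx}[{Jankiewicz \cite[Thm A]{Jan24}}]\label{thm:main}
Let $M\leq N\leq P$, and assume that $M\geq 3$ or $N\geq 4$. Then $\Art_{MNP}$ is an amalgamated product or an HNN extension whose vertex and edge groups are free of finite rank. More precisely:
\begin{enumerate}
\item If $M\geq 3$, then $\Art_{MNP}\cong F_3*_{F_7}F_4$.
\item If $M=2$ and $N\geq 4$, then $\Art_{MNP}\cong F_2*_{F_5}F_3$ when $N$ or $P$ is odd, and $\Art_{MNP}$ is an HNN extension of $F_2$ over $F_3$ when both are even.
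\end{enumerate}
\end{thmx}

The first splittings of this kind are due to Squier \cite{Squ87}, who treated the triples $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Part (1) comes from \cite{Jan22}, where many Artin groups of higher rank are also covered. The paper \cite{Jan24} quotes part (1) and proves part (2). Among the triples outside Theorem~\ref{thm:main}, Wu and Ye \cite{WY23} showed that only $(2,3,P)$ with $P\geq 6$ even gives a graph of free groups. The splittings lead to residual finiteness \cite{Jan22,Jan24,Jan23}, an application that we do not revisit.

We follow Jankiewicz's strategy of cutting a presentation complex along a graph and testing injectivity with the criterion of Stallings \cite{Sta83}. The auxiliary generators $ab,bc,ca$ are those of Brady and McCammond \cite{BM00}, and our proof of part (1) is a condensed form of the approach in \cite{Jan22}. The choice of $ab,cb$ in part (2) is taken from \cite{Jan24}.

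The simplification is that one local computation, Lemma~\ref{lem:artin}, does the work for both parts and all parities. In \cite{Jan24}, part (2) is proved from a separate presentation in which $a$ and $c$ are eliminated. This leads to three cases, according to the parities of the labels, and each has its own sequence of Stallings folds. We keep $a$ and $c$. Each label that is at least $3$ then contributes three edges which permute the same three vertices. Its parity decides only which permutation occurs, and this is irrelevant to injectivity. Part (1) follows at once, and part (2) follows after sliding two edges. Apart from van Kampen's theorem, we use no outside result.

\subsection*{Organization}
Section~\ref{sec:background} contains two standard lemmas, with proofs. In Section~\ref{sec:splittings} we prove the two parts of Theorem~\ref{thm:main} as Propositions~\ref{prop:large} and~\ref{prop:two}.

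\section{Background}\label{sec:background}

Throughout, $F$ is the free group on a finite set $X$.

\subsection{Labelled graphs}\label{sec:graphs}
A \emph{labelled graph} is a finite directed graph with an element of $F$ written on each edge. The label of a path is the product of the labels of its edges, inverted for edges traversed backwards. We call the graph \emph{faithful} if, for every basepoint, the resulting homomorphism from its fundamental group to $F$ is injective. For $x\in X$, an \emph{$x$-edge} is an edge labelled $x^k$ with $k\geq 1$.

Each of the following moves is a homotopy equivalence that preserves the labels of closed paths. Hence none of them affects faithfulness or connectedness.
\begin{itemize}
\item \emph{Contract} an edge that is labelled $1$ and is not a loop.
\item \emph{Subdivide} an edge labelled $gh$ into consecutive edges labelled $g$ and $h$.
\item \emph{Reverse} an edge and invert its label.
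\item \emph{Slide}: given distinct edges $p\xrightarrow{g}q$ and $p\xrightarrow{gh}q'$, replace the second by $q\xrightarrow{h}q'$.
\end{itemize}

We say that the $x$-edges \emph{permute} the vertices if every vertex is the start of exactly one $x$-edge and the end of exactly one $x$-edge. The next lemma is a special case of \cite[Prop 5.3]{Sta83}.

\begin{lem}\label{lem:faithful}
Suppose that every edge of a labelled graph is an $x$-edge for some $x\in X$, and that for each $x\in X$ the $x$-edges permute the vertices. Then the graph is faithful.
\end{lem}

\begin{proof}
Subdivide each edge labelled $x^k$ into $k$ edges labelled $x$. No two edges with the same label start at the same vertex or end at the same vertex. So a nonempty path without backtracking spells a nonempty reduced word.
\end{proof}

\subsection{Presentations and splittings}
Let $G=\langle X\sqcup S\mid \mathcal R\rangle$ be a finite presentation in which every relation is \emph{rectangular}, meaning that it has the form
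\[
su=vt\qquad\text{with } s,t\in S^{\pm1}\text{ and } u,v\in F .
\]
Define a labelled graph $L$ with vertex set $S^{\pm1}$, in which each relation $su=vt$ gives two edges
\[
s\xrightarrow{\ v\ }t\qquad\text{and}\qquad s^{-1}\xrightarrow{\ u\ }t^{-1}.
\]
Let $\iota$ be the involution of $L$ that inverts each vertex and exchanges the two edges of each relation. It has no fixed points, so $L$ is a double cover of the graph $Y=L/\iota$. This graph has a vertex for each element of $S$ and an edge for each relation.

\begin{lem}\label{lem:split}
Suppose that $Y$ is connected and $L$ is faithful, and let $r=|\mathcal R|-|S|+1$. If $L$ is connected, then $G\cong F*_{F_{2r-1}}F_r$. Otherwise $G$ is an HNN extension of $F$ over $F_r$.
\end{lem}

\begin{proof}
Let $B$ be a bouquet of circles with $\pi_1B=F$, and let $\lambda\colon L\to B$ send each edge to a based loop representing its label. Form the double mapping cylinder of $B\leftarrow L\to Y$:
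\[
K=\big(B\sqcup (L\times[0,1])\big)\big/\ (p,0)\sim\lambda(p),\ \ (p,1)\sim(\iota p,1).
\]
For $s\in S$, the segments over the vertices $s$ and $s^{-1}$, taken in this order, join into a based loop that we call $s$. The strips over the two edges of a relation $su=vt$ join into a rectangle with boundary $sut^{-1}v^{-1}$. Thus $K$ is the presentation complex of $G$. Note also that $\pi_1Y\cong F_r$.

If $L$ is connected, van Kampen's theorem identifies $G$ with the pushout of $F\leftarrow\pi_1L\to\pi_1Y$. The left map is injective because $L$ is faithful. The right map embeds $\pi_1L\cong F_{2r-1}$ as a subgroup of index two. So the pushout is an amalgamated product.

If $L$ is disconnected, it consists of two copies of $Y$ exchanged by $\iota$. Then $K$ is obtained by attaching both ends of a cylinder over $Y$ to $B$ by $\pi_1$-injective maps, and van Kampen's theorem gives the HNN extension.
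\end{proof}

\section{Splittings}\label{sec:splittings}

\subsection{One Artin relation}
We add a generator $x=ab$ to $X$, and keep $a$ and $b$ in $S$.

\begin{lem}\label{lem:artin}
Let $M\geq 3$. The relations $x=ab$ and $(a,b)_M=(b,a)_M$ are together equivalent to two rectangular relations, whose four edges are
\begin{equation}\label{eq:edges}\tag{$*$}
a^{-1}\xrightarrow{\ 1\ }b,\qquad
a\xrightarrow{\ x\ }b^{-1},\qquad
b\xrightarrow{\ x^m\ }a^{\varepsilon},\qquad
b^{-1}\xrightarrow{\ x^k\ }a^{-\varepsilon}.
\end{equation}
Here $m=\lfloor M/2\rfloor\geq 1$, $k=\lfloor (M-1)/2\rfloor\geq 1$ and $\varepsilon=(-1)^{M+1}$. In particular, once the first edge is contracted, the other three are $x$-edges that permute the vertices $a,b,b^{-1}$.
\end{lem}

\begin{proof}
Write $x=ab$ as $a\cdot 1=x\cdot b^{-1}$. This gives the first two edges. After substituting $x$ for $ab$, the Artin relation reads $bx^m=x^ma$ if $M=2m+1$, and $bx^{m-1}a=x^m$ if $M=2m$. In either case it is $bx^k=x^ma^{\varepsilon}$, which gives the last two edges. The $x$-edges start at $a,b,b^{-1}$. They end at $a,a^{-1},b^{-1}$ in some order, and the contraction identifies $a^{-1}$ with $b$.
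\end{proof}

In both presentations below $S=\{a,b,c\}$. The graph $Y$ is connected, since the relations defining $x$ and $y$ join $b$ to $a$ and to $c$.

\subsection{All labels at least $3$}

\begin{prop}\label{prop:large}
If $M,N,P\geq 3$, then $\Art_{MNP}\cong F_3*_{F_7}F_4$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:artin} to $x=ab$, $y=bc$ and $z=ca$. We obtain a presentation with $X=\{x,y,z\}$ and six rectangular relations. The edges of $L$ labelled $1$ are $a^{-1}\to b$, $b^{-1}\to c$ and $c^{-1}\to a$. They are pairwise disjoint, and contracting them leaves three vertices
\[
\{a,c^{-1}\},\qquad \{b,a^{-1}\},\qquad \{c,b^{-1}\}.
\]
These contain $a$, $b$ and $b^{-1}$ respectively, so the $x$-edges permute them. By cyclic symmetry, so do the $y$-edges and the $z$-edges. Hence $L$ is faithful by Lemma~\ref{lem:faithful}. The edges $a\to b^{-1}$ and $b\to c^{-1}$ connect the three vertices, so $L$ is connected. Now apply Lemma~\ref{lem:split} with $r=4$.
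\end{proof}

\subsection{One label equal to $2$}
We permute the labels so that $a$ and $c$ are the commuting generators.

\begin{prop}\label{prop:two}
Let $M,N\geq 4$. If $M$ or $N$ is odd, then $\Art_{MN2}\cong F_2*_{F_5}F_3$. Otherwise $\Art_{MN2}$ is an HNN extension of $F_2$ over $F_3$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:artin} to $x=ab$ and $y=cb$. Since $yx^{-1}=ca^{-1}$, the relation $ac=ca$ can be written as $a\cdot yx^{-1}=1\cdot c$, which gives the edges
\[
a\xrightarrow{\ 1\ }c,\qquad a^{-1}\xrightarrow{\ yx^{-1}\ }c^{-1}.
\]
We obtain a presentation with $X=\{x,y\}$ and five rectangular relations. The edges of $L$ labelled $1$ are $a^{-1}\to b$, $c^{-1}\to b$ and $a\to c$. They form a forest, and contracting them again leaves three vertices
\[
\{a,c\},\qquad \{b,a^{-1},c^{-1}\},\qquad \{b^{-1}\}.
\]
The $x$-edges permute these vertices, and so do the $y$-edges. The only other edge is a loop at $b$ labelled $yx^{-1}$.

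Subdivide this loop at a new vertex $o$, and reverse its second half, to get edges $b\xrightarrow{y}o$ and $b\xrightarrow{x}o$. The old $x$-edge and $y$-edge starting at $b$ have labels $x^m$ and $y^n$, where $m=\lfloor M/2\rfloor\geq 2$ and $n=\lfloor N/2\rfloor\geq 2$. Slide each of them along the new edge with the same letter. They now start at $o$, and their labels $x^{m-1}$ and $y^{n-1}$ still have positive exponents. This inserts $o$ directly after $b$ in both permutations. So the $x$-edges and the $y$-edges each permute the four vertices, and $L$ is faithful by Lemma~\ref{lem:faithful}.

Finally, in the graph with three vertices, $a$ is joined to $b^{-1}$. By \eqref{eq:edges}, the vertex $b$ is joined to these two exactly when $M$ or $N$ is odd. So $L$ is connected exactly in that case. Now apply Lemma~\ref{lem:split} with $r=3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Both amalgams are nontrivial, since the rank of the edge group differs from the rank of each factor.

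\begin{exa}[The Euclidean triples]
For $\Art_{333}$ and $\Art_{442}$, every exponent in the final graph equals $1$. Each component of that graph therefore covers the bouquet $B$, with degree $3$ for $\Art_{333}$ and degree $2$ for $\Art_{442}$. So the edge groups have finite index in $F$, as in \cite{Squ87}.
\end{exa}

\begin{remark}
The first assertion of Theorem~\ref{thm:main} also holds when some labels are $\infty$, that is, when the corresponding Artin relations are omitted. Build the presentation above with $4$ in place of $\infty$, and then discard the unwanted Artin relations. This only deletes edges from $L$, so $L$ stays faithful. The relations defining $x$ and $y$ remain, so $Y$ stays connected and Lemma~\ref{lem:split} applies.
\end{remark}

\end{document}
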